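# Kempe linkages for rational space curves within a factor 5/3 of the optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Schicho and Schröcker proved that a bounded rational space curve of degree $d$ and circularity $c$ is drawn by a revolute linkage with $3d-4c+2$ links and $\frac92d-6c+1$ joints. We reduce these numbers to $\frac23(2d-c)+O(\log d)$ and $\frac56(2d-c)+O(\log d)$. We also prove lower bounds showing that, for every circularity, both leading terms are within a factor $5/3$ of the best possible.

## 1. Introduction

Write $\mathbb P^1=\mathbb R\cup\{\infty\}$. A *bounded rational curve* of degree $d>0$ is a map $x=(x_1,x_2,x_3)/x_0:\mathbb P^1\to\mathbb R^3$. Here the $x_i\in\mathbb R[t]$ have degree at most $d$ and no common factor, and $x_0$ has degree $d$ and no real zero. The *circularity* is $c=\frac12\deg\gcd(x_0,x_1^2+x_2^2+x_3^2)$, so $0\le c\le d/2$.

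A *revolute linkage* is a finite connected multigraph whose vertices are *links* and whose edges are *joints*. A *configuration* assigns a pose $g_a\in \mathrm{SE}(3)$ to each link $a$, with $g_a=1$ for a fixed *base* link. A joint between $a$ and $b$ requires $g_a^{-1}g_b$ to lie in a given coset of the group of rotations about a given line. By changing the frames of the links, we can turn any given configuration into the identity. The linkage is then described by one line per joint, as in [8].

The linkage *draws* $x$ if its configuration space has dimension one and the set of all positions of some point of some link, the *tracer*, is exactly $x(\mathbb P^1)$. It draws $x$ *faithfully* if there is a finite covering map $\theta$ from the whole configuration space onto $\mathbb P^1$ such that the tracer is at $x(\theta(g))$ in configuration $g$. The configuration space is then a finite disjoint union of circles, and each of them traces the entire curve and nothing else.

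### Previous results

Kempe's theorem [5] was put on a rigorous basis by Kapovich and Millson [4]. Abbott [1] gave upper and lower size bounds for bar linkages drawing general algebraic sets. For rational plane curves, Gallet et al. [2] obtained $3d+2$ links and $\frac92d+1$ joints. The best general bound I know for rational space curves is the following.

**Theorem A** (Li–Schicho–Schröcker [8, Theorem 1]). *Every bounded rational curve of degree $d$ and circularity $c$ is drawn by a revolute linkage with at most $3d-4c+2$ links and $\frac92d-6c+1$ joints.*

Later work characterizes the bounded motion polynomials that have linear factorizations [10] and studies factorization in other groups [6]. It does not lower these bounds.

### New results

**Theorem 1.** *There is an absolute constant $K$ such that every bounded rational curve of degree $d$ and circularity $c$ is drawn faithfully by a revolute linkage with at most*
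$$\tfrac23(2d-c)+K\log(d-2c+2)\ \text{ links}\quad\text{and}\quad \tfrac56(2d-c)+K\log(d-2c+2)\ \text{ joints.}$$

**Theorem 2.** *For every even $d\ge2$ and every integer $0\le c\le d/2$, there is a bounded rational curve of degree $d$ and circularity $c$ with the following property. Every revolute linkage with a one-dimensional trajectory containing an arc of the curve has more than $\frac25(2d-c)$ links and more than $\frac12(2d-c)-1$ joints.*

The leading terms compare as follows.

| | Theorem A | Theorem 1 | Lower bound |
|---|---|---|---|
| joints, $c=0$ (generic curves) | $9d/2$ | $5d/3$ | $d$ |
| links, $c=0$ | $3d$ | $4d/3$ | $4d/5$ |
| joints, $c=d/2$ | $3d/2$ | $5d/4$ | $3d/4$ |
| links, $c=d/2$ | $d$ | $d$ | $3d/5$ |

In general, the leading terms drop by $\frac53(d-2c)$ links and $\frac14d+\frac{31}{12}(d-2c)$ joints. The constant $K$ is large and I have not optimized it, so Theorem 1 improves Theorem A only for large $d$. The next bound is explicit, and it improves both counts of Theorem A whenever $d-2c\ge26$.

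**Theorem 3.** *Every bounded rational curve of degree $d$ and circularity $c$ is drawn by a revolute linkage with at most $2(d-c)+27$ links and $3(d-c)+33$ joints.*

Theorem 1 follows from a bound for arbitrary bounded rational motions, Theorem 9.

### Method

The linkage of [8] is a ladder built from $\frac32d-2c$ linear factors of a motion polynomial, at a cost of three joints per factor. We improve both numbers.

A linear factor has six parameters, whereas the curve has $4d-2c$. We encode the curve in about $(4d-2c)/6$ factors and decode it with a linkage of logarithmic size.

We also delete every second rung of the ladder. Deleting rungs was suggested in a remark in [8, §4.4], but was not pursued there because new configurations may appear. We show that, for a suitable encoding, one equation between the two end rungs excludes all of them.

All constants in the $O(\cdot)$ bounds on sizes are absolute.

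## 2. Dual quaternions

Let $\mathbb{DH}=\mathbb H[\varepsilon]/(\varepsilon^2)$ and $N(h)=h\bar h$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $\mathbb H=\mathbb R^4$. Identify $\mathbb R^3$ with the pure quaternions and $\mathbb C$ with $\mathbb R+\mathbb R\mathbf i$. If $p\neq0$ and $\langle p,q\rangle=0$, then $p+\varepsilon q$ defines the rigid motion
$$[p+\varepsilon q]:\ v\mapsto (pv\bar p+2p\bar q)/N(p).$$
This is a surjective homomorphism onto $\mathrm{SE}(3)$ with kernel $\mathbb R^*$.

We call $h\in\mathbb{DH}$ a *rotation quaternion* if $N(t-h)$ is a real irreducible quadratic. Then $h=a+b\hat h$ with $a\in\mathbb R$, $b>0$, $\hat h$ pure and $\hat h^2=-1$. The rotations about the axis of $h$ form the group $T_h=\{[e^{\alpha\hat h}]:\alpha\in\mathbb R/\pi\mathbb Z\}$. The map $t\mapsto[t-h]$ is a homeomorphism $\mathbb P^1\to T_h$ sending $\infty$ to $1$.

We use the *Bennett flip* [8, §4.3]. Let $m,h$ be rotation quaternions with $N(t-m)\ne N(t-h)$. Then
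$$m'=(m-\bar h)\,m\,(m-\bar h)^{-1},\qquad k=m+h-m' \tag{1}$$
are rotation quaternions. They satisfy $N(t-m')=N(t-m)$, $N(t-k)=N(t-h)$ and $(t-m)(t-h)=(t-k)(t-m')$.

## 3. Imposing equations with linkages

We temporarily allow two more types of joint. A *prismatic* joint restricts $g_a^{-1}g_b$ to a coset of the translations in one direction. A *spherical* joint identifies a point of $a$ with a point of $b$.

**Lemma 4.** *Suppose a linkage with revolute, prismatic and spherical joints has a compact configuration space $X$ of dimension at most one. Then each prismatic joint can be replaced by 6 revolute joints and 4 new links, and each spherical joint by 3 revolute joints and 2 new links, so that the new configuration space is the product of $X$ with a nonempty finite set.*

*Proof.* For a prismatic joint we use Sarrus's linkage. Choose frames in which $g_a^{-1}g_b$ is the translation by $se_1$, and choose $\rho>\max_X|s|$. Join $a$ to $b$ by a planar chain of three revolute joints with axes parallel to $e_2$. The first axis passes through $-\rho e_1$ in $a$, the last passes through the origin of $b$, and consecutive axes have distance $\rho$. This chain forces $g_a^{-1}g_b$ to preserve every plane orthogonal to $e_2$. Add a second such chain, with $e_3$ in place of $e_2$.

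Together the two chains force a translation along $e_1$. For $|s|<\rho$, the end axes have distance $\rho+s\in(0,2\rho)$. Each chain therefore has exactly two positions, and these depend continuously on $s$.

Replace a spherical joint by a chain of three revolute joints whose axes pass through its centre. The first axis has direction $u$, fixed in $a$. The last has direction $u'$, fixed in $b$. The middle axis is perpendicular to both. Fix $u'$. Its directions as seen from $a$, over all of $X$, form a semialgebraic set of dimension at most one, so we can choose $u$ never parallel to $u'$. The chain then has exactly two positions, with middle direction $\pm u\times u'$, and they vary continuously. ∎

Consider a revolute linkage with some marked links. Here we also allow a marked link that has no joints. A *system* on the linkage is a finite list of equations of the forms
$$x=\gamma\ \ (\gamma\in\mathbb R),\qquad x=y+z,\qquad x=yz.$$
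Its variables are real unknowns and the pose coordinates of the marked links. As pose coordinates we use the coordinates of the images of $0,e_1,e_2,e_3$. The *size* of the system is its total number of equations and variables. A *solution* is a configuration together with values of the unknowns that satisfy the equations.

A polynomial equation of bounded degree in boundedly many variables can be written as a system of size $O(1)$. The auxiliary unknowns are continuous functions of the original variables. The same holds for division by a nonvanishing quantity.

The next lemma is a version of the classical idea of doing arithmetic with linkages [4, 5].

**Lemma 5.** *Suppose a system of size $s$ has a compact solution set $Z$ of dimension at most one. By adding $O(s)$ links and revolute joints, one obtains a linkage whose configuration space is the product of $Z$ with a nonempty finite set. The old links have the poses specified by the point of $Z$.*

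*Proof.* A *carrier* is a new link joined to the base by a chain of three prismatic joints in the coordinate directions. Its pose is a translation by an arbitrary $v\in\mathbb R^3$, and $v$ determines the position of the chain. Regard the base as a carrier with $v=0$.

A chain of two prismatic joints between two carriers can impose any equation $\langle a,v-v'\rangle=\gamma$ with $a\ne0$. The position of this chain is determined by $v$ and $v'$. So we can impose an affine equation on the coordinates of one carrier, and we can equate the $i$-th coordinates of two carriers.

Represent each variable $x$ by a carrier constrained to $(x,x,x)$. Any coordinate of any carrier can now be equated with any variable. This realizes $x=\gamma$. A carrier at $(x,y,z)$ realizes $x=y+z$. The pose coordinates of a marked link are read by four carriers attached to it by spherical joints.

For $x=yz$, take carriers at $(1,y,0)$ and $(z,x,0)$, and a link $W$ hinged to the base along the third coordinate axis. Let two blocks slide along the first axis of $W$. Hinge one block to each carrier, so that their origins coincide and the hinge axis is parallel to $e_3$. This says precisely that the first axis of $W$ contains both points. That is possible if and only if $x=yz$. There are then exactly two positions, in which $W$ has angle $\arctan y$ or $\pi+\arctan y$.

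The configuration space is now $Z$ times a finite set. Apply Lemma 4. ∎

## 4. The thin ladder

Let $n$ be even, and let $h_1,\dots,h_n,m_0$ be rotation quaternions with $N(t-m_0)\neq N(t-h_j)$ for all $j$. Repeated flips give $k_j$ and $m_j$ with
$$(t-m_{j-1})(t-h_j)=(t-k_j)(t-m_j). \tag{2}$$

The *thin ladder* has links $A_0,\dots,A_n,B_0,\dots,B_n$, with poses $a_j,b_j$ and base $A_0$. Its joints require
$$H_j:=a_{j-1}^{-1}a_j\in T_{h_j},\qquad K_j:=b_{j-1}^{-1}b_j\in T_{k_j}\qquad(1\le j\le n),$$
and, for **even** $j$ only,
$$b_j^{-1}a_j=[s_j-m_j]\quad\text{for some }s_j\in\mathbb P^1.$$
There are $2n+2$ links and $\frac52n+1$ joints.

Each odd $j$ gives a *cell*: a loop of six joints, generically a Waldron hybrid [11]. Its closure equation is
$$[s_{j-1}-m_{j-1}]\,H_jH_{j+1}=K_jK_{j+1}\,[s_{j+1}-m_{j+1}]. \tag{3}$$
If $j$ is odd and $h_j,h_{j+1}$ have the same axis, we delete $A_j$ and merge its two joints. In such a *merged* cell we keep the notation (3), with the convention $H_{j+1}=[s_{j-1}-h_{j+1}]$.

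By (2), each $t\in\mathbb P^1$ gives a *standard* configuration, in which $s_j=t$, $H_j=[t-h_j]$ and $K_j=[t-k_j]$. In it, $a_n=[(t-h_1)\cdots(t-h_n)]$. We call a single cell standard if its joints have this form for a common $t$.

**Lemma 6.** *Let $h_1(\eta),\dots,h_n(\eta)$ be rotation quaternions depending analytically on a real $\eta$ near $0$. Assume that $h_j(0)=z_j\in\mathbb C$ and that the $2n$ numbers $z_j,\bar z_j$ are distinct. Then there is an $m_0$ such that, for all sufficiently small $\eta>0$, every configuration of the thin ladder with $s_0=s_n$ is standard.*

We will show that at most one cell can be nonstandard in any configuration, and that a nonstandard cell has $s_{j-1}\ne s_{j+1}$.

*Proof.* When discussing a single cell, we number it as if $j=1$.

**Step 1: the closure equation.** Choose signs in $\xi_j=\pm\hat h_j$ so that $\xi_j(0)=\mathbf i$. If $\xi_2-\xi_1$ is not identically zero, write
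$$\xi_2-\xi_1=\eta^\ell(\omega+O(\eta)),\qquad \ell\ge1,\quad \omega\ne0.$$
Since $\xi_1^2=\xi_2^2=-1$, the element $\omega$ anticommutes with $\mathbf i$. Hence $\omega\in\mathbf j\mathbb C+\varepsilon\mathbf j\mathbb C$. If $\xi_2\equiv\xi_1$, the cell is merged, and we put $\omega=\mathbf j$ and $\ell=1$.

Define
$$\mu_0=(t-h_1)^{-1}\hat m_0(t-h_1),\qquad \mu_1=\hat m_1,\qquad \mu_2=(t-h_2)\hat m_2(t-h_2)^{-1},$$
$$\kappa_i=(t-m_1)^{-1}\hat k_i(t-m_1)\qquad(i=1,2).$$
These are continuous in $(t,\eta)$, including at $t=\infty$. They satisfy
$$\kappa_i-\hat h_i\in\mathbb R_{>0}\,(\mu_{i-1}-\mu_i)\qquad(i=1,2). \tag{4}$$
To see this, differentiate (2). For $i=1$, multiply on the left by the inverse of the product in (2). For $i=2$, multiply by $(t-m_1)^{-1}$ on the left and by $(t-h_2)^{-1}$ on the right. The pure part of $(t-h)^{-1}$ is $\rho_h\hat h$, where $\rho_h>0$ depends only on $t$ and the polynomial $N(t-h)$. Taking pure parts therefore gives
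$$\rho_{m_0}\mu_{i-1}+\rho_{h_i}\hat h_i=\rho_{h_i}\kappa_i+\rho_{m_0}\mu_i.$$
For $t=\infty$, use $m_{i-1}+h_i=k_i+m_i$ instead.

Given any configuration of the cell, put $t=s_0$ and write
$$H_1=[t-h_1][e^{\alpha_1\xi_1}],\qquad H_2=[e^{\alpha_2\xi_2}][t-h_2],$$
$$K_1=[t-k_1][e^{\beta_1\hat k_1}],\qquad K_2=[e^{\beta_2\hat k_2}][t-k_2],\qquad [s_2-m_2]=[t-m_2][e^{\gamma\hat m_2}].$$
In a merged cell, $\alpha_2=0$. By (2), equation (3) becomes $e^{\alpha_1\xi_1}e^{\alpha_2\xi_2}=\pm e^{\beta_1\kappa_1}e^{\beta_2\kappa_2}e^{\gamma\mu_2}$. With $\alpha=\alpha_1+\alpha_2$, this reads
$$e^{\alpha\xi_1}\Big(1+\sin\alpha_2\;e^{-\alpha_2\xi_1}(\xi_2-\xi_1)\Big)=\pm e^{\beta_1\kappa_1}e^{\beta_2\kappa_2}e^{\gamma\mu_2}. \tag{5}$$

**Step 2: the choice of $m_0$.** Choose a real $\lambda\ne0$ such that $\omega\notin\mathbf j(1+\lambda\varepsilon)\mathbb C$ for every cell. Each cell excludes at most one value. For $u\in\mathbb C$, put $U=u(1+\lambda\varepsilon)$ and $E(u)=(1+\mathbf jU)\,\mathbf i\,(1+\mathbf jU)^{-1}$. Expanding, with $r=|u|^2$, gives
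$$E(u)=\frac{1-r}{1+r}\,\mathbf i+\frac{2}{(1+r)^2}\Big(-2\lambda\varepsilon\bar u+(1+r)\mathbf j+\lambda(1-r)\varepsilon\mathbf j\Big)u\,\mathbf i. \tag{6}$$
For $\zeta\in\mathbb C^*$ we have $\zeta E(u)\zeta^{-1}=E(u\bar\zeta/\zeta)$.

Let $z$ be a point of the upper half-plane different from all $z_j$ and $\bar z_j$. Put
$$u_0=1,\qquad u_j=u_{j-1}\frac{z-z_j}{z-\bar z_j}.$$
For odd $j$, let $\Theta_j$ be the intersection of $\mathbb P^1$ with the circle through $z,\bar z_j,z_{j+1}$ on the Riemann sphere. It has at most two points. We choose $z$ so that:

1. $|u_{j-1}|,|u_j|,|u_{j+1}|$ are distinct for every odd $j$;
2. the sets $\Theta_j$ are pairwise disjoint.

Both conditions fail only on a semialgebraic set of dimension at most one. For the first, consecutive moduli differ because $z$ and $z_j$ are not real, and $u_{j+1}/u_{j-1}$ is a nonconstant rational function of $z$. For the second, let $t\in\Theta_j\cap\Theta_l$ with $j\neq l$. Unless $z$ lies on the fixed circle through $\bar z_j,z_{j+1},\bar z_l$, the circles through $t,\bar z_j,z_{j+1}$ and through $t,\bar z_l,z_{l+1}$ are distinct. Then $z$ is their second intersection point, so it is determined by $t\in\mathbb P^1$.

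Set $m_0=\operatorname{Re}z+(\operatorname{Im}z)E(\delta)$, where $\delta>0$ will be fixed in Step 4. If $m=(1+\mathbf jU)z(1+\mathbf jU)^{-1}$, then
$$(m-\bar z_j)(1+\mathbf jU)=(z-\bar z_j)+\mathbf jU(z-z_j).$$
It follows from (1) that
$$\hat m_j=E(\delta u_j)\qquad\text{at }\eta=0. \tag{7}$$

**Step 3: the limiting cell.** *At $\eta=0$, equation (3) implies $s_0=s_2$, $K_i=[s_0-k_i]$ and $H_1H_2=[s_0-z_1][s_0-z_2]$.*

View $\mathbb{DH}$ as a right $\mathbb C$-vector space with basis $1,\varepsilon,\mathbf j,\varepsilon\mathbf j$. We first show that $1,m_0,m_1,m_2$ is also a basis. By (6) and (7), this is equivalent to the independence of the vectors $(1,\bar u_i,|u_i|^2)$, $i=0,1,2$. Their determinant vanishes only if
$$\frac{u_0-u_1}{|u_0|^2-|u_1|^2}=\frac{u_2-u_1}{|u_2|^2-|u_1|^2}.$$
This would make the three distinct points $(u_i,|u_i|^2)$ collinear in $\mathbb C\times\mathbb R$. That is impossible, since they lie on a strictly convex paraboloid.

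Write $K_1=[a-k_1]$ and $K_2=[b-k_2]$. Since $H_1H_2\in T_{\mathbf i}$, equation (3) gives
$$(a-\bar k_1)(s_0-m_0)\,\zeta=(b-k_2)(s_2-m_2)\qquad\text{for some }\zeta\in\mathbb C^*.$$
From (2) we have
$$(t-\bar k_1)(t-m_0)=(t-m_1)(t-\bar z_1),\qquad (t-k_2)(t-m_2)=(t-m_1)(t-z_2).$$
Reducing modulo $\mathbb C+m_1\mathbb C$ therefore gives $m_0(s_0-a)\zeta\equiv m_2(s_2-b)$. Hence $a=s_0$ and $b=s_2$. Infinite parameter values are covered by homogenizing, which replaces the two differences by $2\times2$ determinants.

Equation (3) now reads
$$[s_0-m_1]\,[s_0-\bar z_1]H_1H_2=[s_2-m_1]\,[s_2-z_2].$$
Since $T_{m_1}\cap T_{\mathbf i}=\{1\}$, the claim follows.

**Step 4: linear independence.** For a given cell, every pure dual quaternion can be written uniquely as
$$a\mathbf i+\omega b+2\mathbf j(1+\lambda\varepsilon)u\mathbf i-4\lambda r\,\varepsilon\mathbf i\qquad(a,r\in\mathbb R,\ \ b,u\in\mathbb C).$$
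Let $\Pi$ be the real linear map sending this element to $(u,r)\in\mathbb C\times\mathbb R$. Its kernel is $\mathbb R\mathbf i\oplus\omega\mathbb C$. By (6),
$$\Pi E(u)=\big(u+O(|u|^3),\ |u|^2+O(|u|^4)\big). \tag{8}$$

Fix pairwise disjoint open neighbourhoods $V_j$ of the sets $\Theta_j$ in $\mathbb P^1$. We claim that, for small $\delta$, the following hold at $\eta=0$ in every cell $j$:

- **(a)** $\Pi\kappa_1,\Pi\kappa_2$ are linearly independent over $\mathbb R$ for all $t\in\mathbb P^1$;
- **(b)** $\Pi\kappa_1,\Pi\kappa_2,\Pi\mu_2$ are linearly independent over $\mathbb R$ for all $t\notin V_j$.

By (4), statement (a) says that the points $\Pi\mu_0,\Pi\mu_1,\Pi\mu_2$ are not collinear. Statement (b) says that they are linearly independent. By (7), $\mu_i=E(\delta u_1v_i)$, where
$$v_0=\frac{(z-\bar z_1)(t-z_1)}{(z-z_1)(t-\bar z_1)},\qquad v_1=1,\qquad v_2=\frac{(z-z_2)(t-\bar z_2)}{(z-\bar z_2)(t-z_2)}.$$
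Divide the two components of $\Pi$ by $\delta u_1$ and $|\delta u_1|^2$ respectively. By (8), the three points then tend to $(v_i,|v_i|^2)$ as $\delta\to0$, uniformly in $t$. By compactness, it suffices to prove both assertions for these limit points.

The moduli $|v_i|=|u_i/u_1|$ are distinct. So the limit points are three distinct points of the paraboloid, which proves (a).

The limit points are linearly dependent exactly when $1/v_0,\,1,\,1/v_2$ are collinear in $\mathbb C$. We compute
$$\frac1{v_0}-1=\frac{(z_1-\bar z_1)(z-t)}{(z-\bar z_1)(t-z_1)},\qquad \frac1{v_2}-1=\frac{(\bar z_2-z_2)(z-t)}{(z-z_2)(t-\bar z_2)}.$$
The quotient of these numbers is a nonzero real multiple of the cross ratio
$$\frac{(z-z_2)(t-\bar z_1)}{(z-\bar z_1)(t-z_2)}.$$
This is real exactly when $t\in\Theta_1$, which proves (b). We fix $\delta$ accordingly.

**Step 5: conclusion.** Suppose there are nonstandard configurations with $s_0=s_n$ for a sequence $\eta\to0^+$. Pass to a subsequence along which all joint rotations converge and the nonempty set of nonstandard cells is constant. By Step 3, all $s_j$ tend to the same $t^*\in\mathbb P^1$.

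Consider a nonstandard cell $j$. By Step 3, we can choose the representatives modulo $\pi$ in Step 1 so that $\alpha,\beta_1,\beta_2,\gamma\to0$. The sign in (5) is then eventually positive. Put
$$\sigma=\eta^\ell\sin\alpha_2,\qquad \Delta=|\alpha|+|\sigma|+|\beta_1|+|\beta_2|+|\gamma|.$$
Then $\Delta\to0$, and $\Delta>0$ because the cell is nonstandard. Expanding (5) gives
$$\alpha\mathbf i+\sigma\,\omega e^{\alpha_2\mathbf i}=\beta_1\kappa_1+\beta_2\kappa_2+\gamma\mu_2+o(\Delta),$$
with $\kappa_1,\kappa_2,\mu_2$ evaluated at $(t,\eta)=(t^*,0)$. Divide by $\Delta$ and pass to a further subsequence. In the limit,
$$\alpha'\mathbf i+\sigma'\omega\zeta=\beta_1'\kappa_1+\beta_2'\kappa_2+\gamma'\mu_2,$$
where $\zeta\in\mathbb C$, $|\zeta|=1$, and the five real coefficients are not all zero. Since $\mathbf i$ and $\omega\zeta$ are independent, $(\beta_1',\beta_2',\gamma')\ne0$.

Now apply $\Pi$. Statement (b) gives $t^*\in V_j$. Statement (a) gives $\gamma'\ne0$, so eventually $s_{j+1}\ne s_{j-1}$.

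The $V_j$ are disjoint, so exactly one cell is nonstandard. The parameter $s$ changes across that cell and across no other. Hence $s_n\ne s_0$, a contradiction. ∎

## 5. Encoding curves in thin ladders

The degree of a vector of real polynomials is the largest degree of its coordinates. The vector is *primitive* if its coordinates have no common complex zero. We will use the following observation twice.

**(†)** If $F$ is primitive of degree $n\ge1$, there are two independent real linear forms whose values $p_0,p_1$ on $F$ are coprime, with $\deg p_0=n$.

Indeed, choose $p_0$ of degree $n$, and then choose a linear form that does not vanish on $F(\zeta)$ for any root $\zeta$ of $p_0$.

For $F$ of degree $n$ and $\tau=(\tau_0,\tau_1)$ on the unit circle $S^1$, write $F(\tau)=\tau_0^nF(\tau_1/\tau_0)$. A *generator* for $F$ is a linkage with a system whose unknowns include $\tau$ and a vector $\phi$, such that:

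- $\tau$ is a finite covering map from the solution set onto $S^1$;
- in every solution, $\phi$ is a nonzero real multiple of $F(\tau)$.

The generator has *length* $\nu$ if its linkage has at most $2\nu+O(1)$ links and $\frac52\nu+O(1)$ joints. Its *size* is the size of its system.

**Proposition 7.** *Let $C=P+\varepsilon Q\in\mathbb{DH}[t]$ be primitive of degree $n$, with $\langle P,Q\rangle=0$. Then $C$ has a generator of length $n$ and size $O(1)$.*

*Proof.* The case $n=0$ is trivial.

Suppose $n$ is odd. An irreducible real factor of $C\cdot(t\pm\mathbf i)$ divides $C\cdot(t^2+1)$, so it is $t^2+1$. It cannot divide both products, since their difference is $2C\mathbf i$. So one of the two products is primitive of degree $n+1$. A generator for it gives one for $C$, by multiplying $\phi$ on the right by $\tau_1\mp\tau_0\mathbf i$. We may therefore assume that $n\ge2$ is even.

*Normalization.* We apply invertible real linear maps to $C$ that preserve the condition $\langle P,Q\rangle=0$.

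First replace $P$ by $P+vQ$, where $v$ is a pure quaternion. For each $\zeta\in\mathbb C\cup\{\infty\}$, at most one $v$ makes all coordinates of $P+vQ$ vanish at $\zeta$. Here the value at $\infty$ is the coefficient of $t^n$. Indeed, two such $v$ would force both $Q$ and $P$ to vanish at $\zeta$. The bad $v$ thus form a semialgebraic subset of $\mathbb R^3$ of dimension at most two. So we may assume that $P$ is primitive of degree $n$.

Apply (†) to $P$, and choose a nonreal $a+b\mathbf i$ that is not a critical value of $p_1/p_0$. The complex polynomial $f=(p_1-ap_0)-bp_0\mathbf i$ has $n$ simple roots $z_1,\dots,z_n$ and no root in common with $\bar f$. So the $2n$ numbers $z_j,\bar z_j$ are distinct.

Choose $A\in \mathrm{GL}_4(\mathbb R)$ such that the first two coordinates of $AP$ are $p_1-ap_0$ and $-bp_0$. Replace $(P,Q)$ by $(AP,A^{-\top}Q)$. Now
$$C=f+\mathbf jf_1+\varepsilon(f_2+\mathbf jf_3),\qquad f_i\in\mathbb C[t].$$

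*Contraction.* For every real $\eta$, the polynomial
$$f+\eta\,\mathbf jf_1+\varepsilon(\eta^2f_2+\eta\,\mathbf jf_3)$$
has real norm, because this scaling multiplies $\langle P,Q\rangle$ by $\eta^2$. Multiply it on the left by the inverse of its leading coefficient, and call the result $C_\eta$. Then $C_\eta$ is monic, has real norm and is analytic in $\eta$, and $C_0=\prod(t-z_j)$. For $\eta\ne0$, it is the image of the original $C$ under an invertible real linear map $\Phi_\eta$ of $\mathbb{DH}$.

*Factorization.* The algorithm of [3] factors $C_\eta$ analytically near $\eta=0$, as follows. Since $N(C_0)$ has simple roots, $N(C_\eta)$ has a monic real quadratic factor $M_\eta$, analytic in $\eta$, with $M_0=N(t-z_n)$. Let $a_\eta t+b_\eta$ be the remainder of $C_\eta$ modulo $M_\eta$. At $\eta=0$ this is a complex polynomial that vanishes at $z_n$ but not at $\bar z_n$. Hence $a_\eta$ is invertible for small $\eta$.

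Put $h_n(\eta)=-a_\eta^{-1}b_\eta$. Taking norms modulo $M_\eta$ gives $N(t-h_n)=M_\eta$, so $t-h_n$ is a right factor of $C_\eta$. By induction,
$$C_\eta=(t-h_1(\eta))\cdots(t-h_n(\eta)),\qquad h_j(0)=z_j.$$

*The generator.* Take $m_0$ and $\eta>0$ from Lemma 6. On the thin ladder, impose the equations
$$\tau_0^2+\tau_1^2=1,\qquad a_j=b_j\,[\tau_1-\tau_0m_j]\quad(j=0,n),$$
$$N(p)=1,\qquad\langle p,q\rangle=0,\qquad[p+\varepsilon q]=a_n,\qquad \phi=\Phi_\eta^{-1}(p+\varepsilon q).$$
They form a system of size $O(1)$. By Lemma 6, for each $\tau$ the ladder must be in its standard configuration at $t=\tau_1/\tau_0$. Then $p+\varepsilon q$ is one of the two normalized real multiples of $C_\eta(\tau)$. So the solution set is a double cover of $S^1$, and $\phi$ is a nonzero multiple of $C(\tau)$. ∎

The next proposition stores four polynomials of degree $3m$ in a ladder of length $2m$.

**Proposition 8.** *Let $y=(y_0,y_1,y_2,y_3)$ be a vector of real polynomials of degree $r$ with no common real zero. Then $y$ has a generator of length $2r/3$ and size $O(\log(r+2))$.*

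*Proof.* Multiplying by $1+t^2$ does not change $y(\tau)$. Doing so at most twice, we may assume $r=3m$. The case $m=0$ is trivial.

There are polynomials $f_0,\dots,f_5$ of degree at most $2m$ with
$$y_0=f_0+t^mf_1,\quad y_1=f_1+t^mf_2,\quad y_2=f_3+t^mf_4,\quad y_3=f_4+t^mf_5. \tag{9}$$
Indeed, take $f_1=t^ma+b$, where $a$ is the quotient of $y_0$ by $t^{2m}$ and $b$ is the remainder of $y_1$ modulo $t^m$. The first two equations then define polynomials $f_0,f_2$ of degree at most $2m$. Treat $y_2,y_3$ in the same way.

By (9), the vector $f=(f_0,\dots,f_5)$ has degree exactly $2m$ and no common real zero. We recover a nonzero multiple of $y(\tau)$ from one of $f(\tau)$ by the formula $y_0(\tau)=\tau_0^mf_0(\tau)+\tau_1^mf_1(\tau)$ and its three analogues. By repeated squaring, this takes a system of size $O(\log(m+1))$. It remains to generate $f$.

Dividing $f$ by the gcd of its coordinates changes $f(\tau)$ only by a nonzero factor. So we may assume that $f$ is primitive of degree $n\le2m$. The case $n=0$ is trivial. Otherwise, by (†), an invertible linear map sends $f$ to a vector $(p_0,p_1,p_2,p_3,q_2,q_3)$ in which $p_0,p_1$ are coprime and $\deg p_0=n$. We solve
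$$p_0q_0+p_1q_1=-p_2q_2-p_3q_3$$
by first choosing $q_1$ of degree less than $n$ that satisfies this equation modulo $p_0$. The resulting $q_0$ has degree at most $n$.

Now $P=(p_0,\dots,p_3)$ and $Q=(q_0,\dots,q_3)$ satisfy the hypotheses of Proposition 7, and $f$ is a linear function of $P+\varepsilon Q$. ∎

**Theorem 9.** *Let $C=wP+\varepsilon Q$, where $w\in\mathbb R[t]$ has degree $r$ and no real zero, $P\in\mathbb H[t]$ is primitive of degree $n-r$, $\deg Q\le n$, and $\langle P,Q\rangle=0$. Put $\nu=n-r/3$. Then there is a revolute linkage with at most*
$$2\nu+O(\log(r+2))\ \text{ links}\quad\text{and}\quad\tfrac52\nu+O(\log(r+2))\ \text{ joints,}$$
*and a finite covering $\theta$ from its configuration space onto $\mathbb P^1$, such that one link has pose $[C(\theta(g))]$ in every configuration $g$.*

For comparison, the general bound of [9] is $n+r$ linear factors for such a motion. The ladder of [8] then has $3(n+r)+1$ joints.

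*Proof.* Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\mathbb C^4$. At each complex root $\zeta$ of $w$, the vector $P(\zeta)$ is nonzero. As $\Omega$ ranges over the complex skew-symmetric matrices, $\Omega P(\zeta)$ therefore fills the hyperplane $P(\zeta)^\perp$.

Real points are Zariski dense. Hence there are real skew-symmetric matrices $\Omega_1,\Omega_2,\Omega_3$ and a vector $v\in\mathbb R^4$ such that $\Omega_1P,\Omega_2P,\Omega_3P,v$ is a basis at every root of $w$. In particular, $\langle v,P\rangle$ is invertible modulo $w$. Write
$$Q\equiv\sum_{i=1}^3y_i\Omega_iP+y_4v\pmod w,\qquad y_i\in\mathbb R[t],\quad\deg y_i<r.$$
Taking the scalar product with $P$ shows that $y_4=0$. Thus
$$Q=wQ_0+\sum_{i=1}^3y_i\Omega_iP,\qquad \deg Q_0\le n-r,\qquad\langle P,Q_0\rangle=0,$$
and so
$$[C]=\Big[P+\varepsilon\Big(Q_0+\sum_{i=1}^3\frac{y_i}{w}\,\Omega_iP\Big)\Big]. \tag{10}$$
The right side is unchanged if $P+\varepsilon Q_0$ and $(w,y_1,y_2,y_3)$ are rescaled independently.

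Take a generator for $P+\varepsilon Q_0$ from Proposition 7, and one for $(w,y_1,y_2,y_3)$ from Proposition 8. Let them share the base and the unknown $\tau$. Their total length is $(n-r)+2r/3=\nu$.

Add one marked link without joints. Add equations of size $O(1)$ stating that its pose is the right side of (10), evaluated on the outputs of the two generators. No denominator vanishes. The solution set is the fibre product of two finite coverings of $S^1$, so it is a finite covering of $\mathbb P^1$. Lemma 5 finishes the proof. ∎

**Proof of Theorem 1.** We use the minimal motion of [7], whose construction we recall. Put
$$D=x_1\mathbf i+x_2\mathbf j+x_3\mathbf k,\qquad G=\gcd(x_0,N(D)),\qquad w=x_0/G. \tag{11}$$
Let $P$ be the monic generator of the right ideal $D\,\mathbb H[t]+G\,\mathbb H[t]$. A real factor of $P$ divides both $D$ and $x_0$, so $P$ is primitive.

Writing $P=DA+GB$ shows that $G$ divides $N(P)$. Writing $G=PR$ gives $\bar P=(N(P)/G)R$, so $N(P)/G$ is constant. Hence $N(P)=G$ and $\deg P=c$.

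Define $Q$ by $D=2P\bar Q$. Then $\deg Q\le d-c$, and $\langle P,Q\rangle=0$ because $D$ is pure. The motion $[wP+\varepsilon Q]$ sends the origin to $wD/(w^2G)=x$. Apply Theorem 9 with $n=d-c$ and $r=d-2c$, so that $\nu=(2d-c)/3$. ∎

## 6. The lower bound

**Proof of Theorem 2.** We count parameters. Consider the curves
$$x(t)=v_0+\sum_{j=1}^{d/2}\Big(\frac{v_j}{t-\zeta_j}+\frac{\bar v_j}{t-\bar\zeta_j}\Big),$$
where $v_0\in\mathbb R^3$, the $\zeta_j$ are distinct points of the upper half-plane, and $v_j\in\mathbb C^3\setminus\{0\}$. We require that $v_j^\top v_j=0$ exactly for $1\le j\le c$, and that the $d$ vectors $v_j,\bar v_j$ ($j\ge1$) are pairwise nonproportional. These curves are bounded and have degree $d$ and circularity $c$. Their parameters form a semialgebraic manifold $\mathcal X$ of dimension $4d-2c+3$.

Each of these parametrizations is birational onto its image. Indeed, the point at infinity with direction $v_1$ has only one preimage, and that preimage is a simple pole.

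Say that a linkage with a tracer *fits* $x$ if its trajectory has dimension one and contains an arc of $x$. This is a semialgebraic condition. The Zariski closure of a one-dimensional trajectory has finitely many components, and two real birational parametrizations of the same curve differ by an element of $\mathrm{PGL}_2(\mathbb R)$. So one linkage fits a subset of $\mathcal X$ of dimension at most 3. A $k$-dimensional semialgebraic family of linkages with tracers therefore fits a subset of dimension at most $k+3$. This subset has measure zero if $k<4d-2c$.

Below we describe countably many families, indexed by combinatorial data. Choose $x\in\mathcal X$ that is fitted by none of those of dimension less than $4d-2c$. Suppose a linkage with $L$ links and $J$ joints fits $x$.

*Joints.* For a fixed graph, base and tracer link, a linkage is described by $J$ lines and a point. This family has dimension $4J+3$. Hence $4J+3\ge4d-2c$, which gives the bound on joints.

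*Links.* The tracer map is semialgebraic, so it has an analytic section $g(s)$ over some subarc of $x$. Change frames so that one configuration on this section is the identity. Identify links $a$ and $b$ whenever $g_a(s)=g_b(s)$ for all $s$, and discard the joints between identified links. Every configuration of the new linkage gives a configuration of the old one, and the section survives. So the new linkage still fits $x$, and it has at most $L$ links.

By analyticity, there is an $s$ at which the links of the new linkage have pairwise distinct poses. Choose a spanning tree. The axes of its joints, together with their angles at $s$, determine all the poses $g_a(s)$. These poses determine every other joint, since a joint between $a$ and $b$ must have the axis of the nontrivial rotation $g_a(s)^{-1}g_b(s)$.

The new linkage and its tracer thus belong to a semialgebraic family of dimension at most $5(L-1)+3$, determined by the graph, the tree, the base and the tracer link. Hence $5L-2\ge4d-2c$, which gives the bound on links. ∎

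## 7. The explicit bound

**Proof of Theorem 3.** Move the origin to a point that does not lie on the complexified curve. In the notation (11), $D$ is then primitive of degree $d$. Consider the inverted curve
$$y=-\frac{x}{|x|^2}=\frac{-wD}{N(D)/G}.$$
Its denominator has degree $2(d-c)$, has no real zero, is coprime to $w$, and divides $N(wD)$. So $y$ is a bounded rational curve of degree $2(d-c)$ and circularity $d-c$. By Theorem A, it is drawn with at most $2(d-c)+2$ links and $3(d-c)+1$ joints. We recover $x=-y/|y|^2$ with an inversor based on the altitude theorem for right triangles.

Choose a line through the origin that misses the curve $y$, and hinge a link $W_0$ to the base along it. Hinge a link $W$ to $W_0$ along a perpendicular line through the origin. Take this second line as the third coordinate axis of $W$, and let $\Lambda$ be the first coordinate axis of $W$.

At the point $(0,1,0)$ of $W$, hinge a right-angled cross that turns in the plane of the first two coordinates. For each of its two lines, add a block sliding on that line and a block sliding on $\Lambda$. Hinge these two blocks together at the intersection of the two lines, with axis perpendicular to the plane. Finally, attach the first of the two intersection points to the tracer of $y$ by a spherical joint.

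For each position of $y$, the link $W$ has exactly four positions with $y\in\Lambda$. In each of them, $y=(s,0,0)$ in the coordinates of $W$, with $s\ne0$, and the cross has exactly two positions. In both, its second line meets $\Lambda$ at $(-1/s,0,0)$, which is the point $x$. So the configuration space is compact of dimension one, and the second intersection point draws $x$.

We have added 7 links, together with 5 revolute joints, 4 prismatic joints and 1 spherical joint. By Lemma 4, these become $7+16+2=25$ links and $5+24+3=32$ revolute joints. ∎

Theorems 1 and 2 leave a gap of a factor $5/3$. The optimal leading constants remain undetermined.

## References

1. T. G. Abbott, *Generalizations of Kempe's universality theorem*, Master's thesis, MIT, 2008.
2. M. Gallet, C. Koutschan, Z. Li, G. Regensburger, J. Schicho, N. Villamizar, *Planar linkages following a prescribed motion*, Math. Comp. 86 (2017); arXiv:1502.05623.
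3. G. Hegedüs, J. Schicho, H.-P. Schröcker, *Factorization of rational curves in the Study quadric*, Mech. Mach. Theory 69 (2013), 142–152.
4. M. Kapovich, J. J. Millson, *Universality theorems for configuration spaces of planar linkages*, Topology 41 (2002), 1051–1107.
5. A. B. Kempe, *On a general method of describing plane curves of the nth degree by linkwork*, Proc. London Math. Soc. 7 (1876), 213–216.
6. Y. Li, Z. Li, K. Ye, *Kempe factorizations for rational curves on* $\mathrm{SO}_4(\mathbb R)$, arXiv:2608.30577; and *Decomposition algorithms for rational curves on real classical groups*, arXiv:2611.33837.
7. Z. Li, J. Schicho, H.-P. Schröcker, *The rational motion of minimal dual quaternion degree with prescribed trajectory*, arXiv:1504.05428.
8. Z. Li, J. Schicho, H.-P. Schröcker, *Kempe's universality theorem for rational space curves*, Found. Comput. Math. 18 (2018); arXiv:1509.08690.
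9. Z. Li, J. Schicho, H.-P. Schröcker, *Factorization of motion polynomials*, arXiv:1502.07600.
10. Z. Li, H.-P. Schröcker, M. Skopenkov, D. F. Scharler, *Motion polynomials admitting a factorization with linear factors*, arXiv:2209.02306.
11. K. J. Waldron, *Hybrid overconstrained linkages*, J. Mechanisms 3 (1968), 73–78.
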